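\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\LA}{\mathcal{LA}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{re}
\DeclareMathOperator{\im}{im}

\title[Degree bounds for amoeba certificates]
{A short proof of the degree bound for sum of squares certificates of amoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theobald and de Wolff showed that a point passing Purbhoo's lopsidedness test has
an explicit sum of squares certificate of bounded degree for lying outside of an
amoeba, and that this certificate determines the order of the point. We give a
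simpler, self-contained proof of both statements. Our certificate is a weighted
sum of instances of the law of cosines, one for each term of the polynomial. Its
multiplier is a single term, and the order is read off from the exponent of that
term. The same argument expresses the order through the multiplier of an
arbitrary certificate.
\end{abstract}

\maketitle

\section{Introduction}

For a nonzero polynomial $f \in \C[Z_1,\ldots,Z_n]$, the \emph{amoeba} of
Gel$'$fand, Kapranov and Zelevinsky \cite{gkz} is the set
\[
  \cA_f \ = \ \{ \Log(z) \, : \, z \in (\C^*)^n, \ f(z) = 0 \} \, ,
\]
where $\Log(z) = (\log|z_1|,\ldots,\log|z_n|)$. If one term of $f$ outweighs all
the others together on the torus $\Log^{-1}(w)$, then $f$ is called
\emph{lopsided} at $w$, and $w \notin \cA_f$. Purbhoo \cite{purbhoo} proved that
every point outside of $\cA_f$ is detected by applying this test to the cyclic
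resultant $\tilde f_r$, for $r$ large enough. See \cite{fmmw} for an
implementation.

In \cite{tw} Theobald and de Wolff certified non-membership in an amoeba by
polynomial identities involving a sum of squares. Their main theoretical result
\cite[Theorem~4.4 and Corollary~4.5]{tw} has two parts. If $\tilde f_r$ is
lopsided at $w$, then $w$ has an explicit certificate of degree at most
$2r^n \deg(f)$, and this certificate determines the order of the complement
component containing $w$. We know of no proof other than theirs. For a lopsided
polynomial with $d$ terms, it multiplies the polynomial by a copy in which the
dominating term has the opposite sign. This creates a mixed product for every
pair of the remaining terms, and these products are cancelled by $(d-1)(d-2)$
squares. The statement on the order is then quoted from
\cite[Proposition~4.1]{purbhoo}; see also \cite[Proposition~2.7]{fpt}.

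In this paper, we reprove the result with a different certificate of the same
form. We multiply by the dominating term alone, so that no mixed products of the
remaining terms arise. The identity has $2(d-1)$ squares, and it is verified by
expanding one square (Theorem~\ref{th:lopsided}). Moreover, a certificate forces
the polynomial and its multiplier to have the same winding numbers
(Theorem~\ref{th:order}). Since our multiplier is a single term, this gives the
order without a separate theorem on lopsidedness. The result of Theobald and de
Wolff follows at once (Corollary~\ref{co:main}). None of the proofs relies on a
result from the papers cited above.

Both ingredients are classical. The expansion of $|1-u|^2$ for a unitary $u$ is
the usual way to write $\|a\|_1 - a$ as a sum of hermitian squares for a
hermitian element $a$ of a group algebra (see, e.g., \cite[Section~4]{nt}), and
similar squares of binomials describe diagonally dominant Gram matrices
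\cite{am}. The argument for the order is a standard proof of Rouch\'e's theorem.
Our contribution is their application to the certificates of \cite{tw}.

Section~\ref{se:prelim} collects the definitions, and Section~\ref{se:main}
contains the proof. As a supplement, Section~\ref{se:transfer} rewrites the
certificate in terms of $f$ rather than $\tilde f_r$. Section~\ref{se:outlook}
comments on a question from \cite{tw}.

\section{Preliminaries}\label{se:prelim}

Throughout, $f = \sum_{j=1}^d b_j Z^{\alpha(j)}$ with $d \ge 1$, coefficients
$b_j \in \C^*$ and distinct exponents $\alpha(j) \in \N_0^n$. For $w \in \R^n$ we
put $\lambda = (e^{w_1},\ldots,e^{w_n})$.

\subsection{Lopsidedness and the order}
The polynomial $f$ is lopsided at $w$ if one of the numbers
$|b_j| \lambda^{\alpha(j)}$ exceeds the sum of the others. Let $\LA(f)$ be the
set of points where $f$ is not lopsided. For an integer $r \ge 1$, the
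\emph{cyclic resultant} is
\begin{equation}\label{eq:resultant}
  \tilde f_r \ = \prod_{\zeta_1^r = \cdots = \zeta_n^r = 1}
  f(\zeta_1 Z_1, \ldots, \zeta_n Z_n) \, .
\end{equation}
It is a multiple of $f$ of total degree $r^n \deg(f)$, and $\tilde f_1 = f$. The
\emph{order} \cite{fpt} of a point $w \notin \cA_f$, and of the complement
component containing it, is the vector with entries
\begin{equation}\label{eq:order}
  \frac{1}{(2\pi i)^n} \int_{\Log^{-1}(w)} \frac{z_k \partial_k f(z)}{f(z)} \,
  \frac{dz_1 \cdots dz_n}{z_1 \cdots z_n} \, , \quad 1 \le k \le n \, .
\end{equation}

\subsection{Certificates}
Setting $Z_k = X_k + iY_k$, we regard $\C[Z]$ as a subring of $\C[X,Y]$. Write
$P \in \C[X,Y]$ as $P^{\re} + iP^{\im}$ with $P^{\re}, P^{\im} \in \R[X,Y]$, let
$\overline{P} = P^{\re} - iP^{\im}$, and define
\[
  \langle P,Q \rangle \ = \ (\overline{P} Q)^{\re}
  \ = \ P^{\re} Q^{\re} + P^{\im} Q^{\im} \, , \qquad
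  |P|^2 \ = \ \langle P,P \rangle \, .
\]
This pairing is symmetric and $\R$-bilinear, and $|P|^2$ is a sum of two squares
in $\R[X,Y]$. In this notation, a \emph{certificate} for $f$ at $w$ in the sense
of \cite{tw} is a polynomial identity
\begin{equation}\label{eq:certificate}
  \langle P,f \rangle + \sum_{m \in M} q_m \big( |m|^2 - m(\lambda)^2 \big)
  + H + 1 \ = \ 0
\end{equation}
with $P \in \C[X,Y]$, $q_m \in \R[X,Y]$ and a sum of squares $H \in \R[X,Y]$.
Here $M = \{Z^{\alpha(1)},\ldots,Z^{\alpha(d)}\}$ in the \emph{monomial
approach}, and $M = \{Z_1,\ldots,Z_n\}$ in the \emph{standard approach}. We call
$P$ the \emph{multiplier}. The \emph{degree} of the certificate is the largest
total degree of a summand, where $P^{\re} f^{\re}$ and $P^{\im} f^{\im}$ are
counted separately.

\subsection{Normalization}
The invertible substitution $(X_k,Y_k) \mapsto (\lambda_k X_k, \lambda_k Y_k)$
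moves the point under consideration to the origin. It commutes with
\eqref{eq:resultant}, it preserves lopsidedness, orders and degrees, and it turns
$|m|^2 - m(\lambda)^2$ into a positive multiple of $|m|^2 - 1$. Hence, as in
\cite{tw}, we may assume $w = 0$.

The torus $T^n = \Log^{-1}(0)$ is parametrized by $z_k = e^{i\theta_k}$. For a
smooth function $\varphi : T^n \to \C^*$, define the \emph{winding vector}
$\nu(\varphi)$ by
\[
  \nu_k(\varphi) \ = \ \frac{1}{(2\pi)^n} \int_{[0,2\pi]^n}
  \frac{1}{i \varphi} \, \frac{\partial \varphi}{\partial \theta_k} \, d\theta \, ,
  \quad 1 \le k \le n \, .
\]
In these coordinates, \eqref{eq:order} says that the order of $w = 0$ is
$\nu(f)$. Directly from the definition, $\nu$ is invariant under translations of
$\theta$, and
\begin{equation}\label{eq:rules}
  \nu(\varphi \psi) \ = \ \nu(\varphi) + \nu(\psi) \, , \qquad
  \nu(b Z^{\alpha}) \ = \ \alpha \quad \text{for } b \in \C^* \, .
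\end{equation}

\section{Certificates from the law of cosines}\label{se:main}

The idea is to add up the squared distances from the dominating term to the other
terms, after scaling each term to modulus one. A linear example shows how this
works.

\begin{example}
Let $f = -5 + Z_1 + 2Z_2$. Modulo $|Z_1|^2 - 1$, $|Z_2|^2 - 1$ and
$f^{\re} = -5 + X_1 + 2X_2$ we have
\[
  |Z_1 - 1|^2 + 2\,|Z_2 - 1|^2 \ \equiv \ 6 - 2(X_1 + 2X_2) \ \equiv \ -4 \, .
\]
Thus a sum of squares is congruent to a negative constant, which certifies
$0 \notin \cA_f$.
\end{example}

\subsection*{The identity}
Let $f$ be lopsided at $0$, with its terms numbered so that
$\delta := |b_1| - \sum_{j=2}^d |b_j| > 0$. We use the weights $c_1 = -|b_1|$ and
$c_j = |b_j|$ for $j \ge 2$, and we set
\[
  u_j \ = \ \frac{b_j}{c_j} \, Z^{\alpha(j)} \, , \qquad
  s_j \ = \ |Z^{\alpha(j)}|^2 - 1 \, , \qquad 1 \le j \le d \, .
\]

\begin{thm}\label{th:lopsided}
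In $\R[X,Y]$ we have
\begin{equation}\label{eq:identity}
  2 \langle u_1, f \rangle - \sum_{j=1}^d c_j (s_j + s_1)
  + \sum_{j=2}^d c_j \, |u_j - u_1|^2 + 2\delta \ = \ 0 \, .
\end{equation}
After division by $2\delta$, this is a certificate for $f$ at $0$ in the monomial
approach. It has degree at most $2\deg(f)$, its coefficients $q_m$ are constants,
and its multiplier is the single term $u_1/\delta$.
\end{thm}

\begin{proof}
Since $|u_j|^2 = s_j + 1$, expanding the square gives
\[
  |u_j - u_1|^2 \ = \ s_j + s_1 + 2 - 2 \langle u_1, u_j \rangle \, .
\]
Multiply by $c_j$ and sum over $1 \le j \le d$. The left-hand side vanishes for
$j = 1$, and we have $\sum_j c_j = -\delta$ and $\sum_j c_j u_j = f$. This yields
\eqref{eq:identity}. The last sum in \eqref{eq:identity} is a sum of squares
because $c_j > 0$ for $j \ge 2$, and the degree bound holds because
$\deg(u_j) \le \deg(f)$.
\end{proof}

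\subsection*{The order}
The next statement holds in both approaches and does not assume lopsidedness.

\begin{thm}\label{th:order}
If $f$ has a certificate at $0$ with multiplier $P$, then $f$ and $P$ have no
zeros on $T^n$, and $\nu(f) = \nu(P)$.
\end{thm}

\begin{proof}
On $T^n$, the identity \eqref{eq:certificate} reads
$(\overline{P} f)^{\re} = -1 - H < 0$. So $f$ and $P$ do not vanish there, and
$-f/P = -\overline{P} f / |P|^2$ takes its values in the open right half-plane.
Its principal logarithm $L$ is therefore a smooth periodic function of $\theta$.
Each $\partial L / \partial \theta_k$ has mean zero, that is, $\nu(e^L) = 0$. Now
apply \eqref{eq:rules} to $f = -P e^L$.
\end{proof}

\subsection*{The degree bound}
We can now deduce the result of Theobald and de Wolff. As in \cite{tw}, the
certificate is formed with $\tilde f_r$ in the monomial approach.

\begin{cor}\label{co:main}
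Let $r \ge 1$ and $w \in \R^n \setminus \LA(\tilde f_r)$.
\begin{enumerate}
\item There is an explicit certificate for $\tilde f_r$ at $w$ of degree at most
  $2r^n \deg(f)$, and it shows $w \notin \cA_f$.
\item This certificate determines the order of the component of
  $\R^n \setminus \cA_f$ containing $w$. Namely, its multiplier is a single term
  $bZ^{\beta}$, and the order is $\beta / r^n$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume $w = 0$. Theorem~\ref{th:lopsided}, applied to $\tilde f_r$, gives a
certificate of degree at most $2\deg(\tilde f_r) = 2r^n \deg(f)$ with a
multiplier $bZ^{\beta}$. By Theorem~\ref{th:order}, $\tilde f_r$ has no zeros on
$T^n$, so neither has its factor $f$, and $\nu(\tilde f_r) = \beta$. Each of the
$r^n$ factors in \eqref{eq:resultant} arises from $f$ by a translation of
$\theta$. Hence $\beta = r^n \nu(f)$ by \eqref{eq:rules}.
\end{proof}

The assumption in \cite{tw} that the exponents span $\R^n$ was not needed.

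\begin{example}
The polynomial $f = -4Z_1Z_2 + Z_1^2Z_2 + Z_1Z_2^2 + 1$ from \cite{tw} is
lopsided at $0$ with $\delta = 1$. Here $u_1,\ldots,u_4$ are its four monomials,
$s_4 = 0$, and \eqref{eq:identity} becomes
\begin{multline*}
  2 \langle Z_1Z_2, f \rangle + 5s_1 - s_2 - s_3 + |Z_1^2Z_2 - Z_1Z_2|^2 \\
  + |Z_1Z_2^2 - Z_1Z_2|^2 + |1 - Z_1Z_2|^2 + 2 \ = \ 0 \, .
\end{multline*}
The multiplier is $Z_1Z_2$, so the origin lies in the complement component of
order $(1,1)$.
\end{example}

\section{Certificates for the original polynomial}\label{se:transfer}

The semidefinite programs in \cite{tw} are built from $f$ and not from
$\tilde f_r$. The degree bound carries over to them without loss.

\begin{prop}\label{pr:transfer}
If $w \in \R^n \setminus \LA(\tilde f_r)$, then $f$ itself has an explicit
certificate at $w$ of degree at most $2r^n \deg(f)$, both in the monomial and in
the standard approach.
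\end{prop}

\begin{proof}
Assume $w = 0$, take the certificate from Corollary~\ref{co:main}, and let $P$ be
its multiplier. Writing $\tilde f_r = hf$, we have
\[
  \langle P, \tilde f_r \rangle \ = \ \langle \overline{h} P, f \rangle \, ,
  \qquad \deg(\overline{h} P) + \deg(f) \ \le \ 2 \deg(\tilde f_r) \, .
\]
Let $M$ be the set of monomials of $f$ or the set of variables. In either case,
every monomial $m$ of $\tilde f_r$ is a product $m_1 \cdots m_t$ of elements of
$M$, and
\[
  |m|^2 - 1 \ = \ \sum_{l=1}^t |m_1 \cdots m_{l-1}|^2 \, \big( |m_l|^2 - 1 \big) \, .
\]
Each summand has degree at most $2\deg(m) \le 2\deg(\tilde f_r)$. Since the
coefficients $q_m$ are constants, substituting these expressions keeps the degree
bound.
\end{proof}

By Theorem~\ref{th:order}, these certificates determine the order as well.

\section{Outlook}\label{se:outlook}

In \cite[Section~6]{tw}, Theobald and de Wolff ask how the order can be recovered
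from an arbitrary certificate. Theorem~\ref{th:order} gives one answer: the order
is the winding vector of $p + ip'$, where $p$ and $p'$ are the polynomials
multiplying $f^{\re}$ and $f^{\im}$. This answer is structural rather than
algorithmic. For the certificate of Theorem~\ref{th:lopsided} the winding vector
is simply an exponent, but for a multiplier returned by a semidefinite solver we
do not claim that it is easier to evaluate than \eqref{eq:order}. It would be
interesting to know by how much the least degree of a certificate can grow when
the multiplier is required to have a dominating term.

\begin{thebibliography}{9}

\bibitem{am}
A.~A. Ahmadi and A.~Majumdar, \emph{DSOS and SDSOS optimization: more tractable
alternatives to sum of squares and semidefinite optimization}, SIAM J. Appl.
Algebra Geom. \textbf{3} (2019), 193--230.

\bibitem{fpt}
M.~Forsberg, M.~Passare, and A.~Tsikh, \emph{Laurent determinants and
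arrangements of hyperplane amoebas}, Adv. Math. \textbf{151} (2000), 45--70.

\bibitem{fmmw}
J.~Forsg{\aa}rd, L.~F. Matusevich, N.~Mehlhop, and T.~de~Wolff, \emph{Lopsided
approximation of amoebas}, Math. Comp. \textbf{88} (2019), 485--500.

\bibitem{gkz}
I.~M. Gel$'$fand, M.~M. Kapranov, and A.~V. Zelevinsky, \emph{Discriminants,
resultants, and multidimensional determinants}, Birkh\"auser, Boston, 1994.

\bibitem{nt}
T.~Netzer and A.~Thom, \emph{Real closed separation theorems and applications to
group algebras}, Pacific J. Math. \textbf{263} (2013), 435--452.

\bibitem{purbhoo}
K.~Purbhoo, \emph{A Nullstellensatz for amoebas}, Duke Math. J. \textbf{141}
(2008), 407--445.

\bibitem{tw}
T.~Theobald and T.~de~Wolff, \emph{Approximating amoebas and coamoebas by sums of
squares}, Math. Comp. \textbf{84} (2015), 455--473. Statement numbers refer to
arXiv:1101.4114.

\end{thebibliography}

\end{document}
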